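# Testing dependence predictability without a volatility model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether the conditional copula of a vector of returns is constant over time and across market states, using no model for the volatilities. Under the null, returns are i.i.d. innovations of unknown law multiplied by arbitrary predictable volatilities, one for each series and date. We construct a test that has finite-sample level over this entire class and is consistent against every stationary ergodic process outside it. For a known conditional mean, we also derive the local power envelope and a feasible test that attains it. Changes confined to joint downside risk cannot be mimicked by volatility, and they are detectable at the root-$n$ rate.

## 1 Introduction

Do assets become more dependent after a market fall, or only more volatile? Since Forbes and Rigobon (2002), this distinction has been the main difficulty in testing for contagion. The conditional copula literature handles it by first removing volatility with a model (Patton, 2006; Chen and Fan, 2006). Most recently, Mayer, Oka and Wied (2026), henceforth MOW, test whether a state variable predicts the copula of the filtered returns, allowing for structural breaks. Their theory requires the parametric volatility model to be correct.

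To see why this matters, let two innovations be independent standard normal. Suppose the filter misses two predictable volatility factors, each equal to 1 or 2 with probability one half. The factors coincide after a market fall and are independent otherwise. The true conditional copula is always the independence copula. Yet, by Jensen's inequality, the residual copula has $C(q,q)>q^2$ for all $q\in(0,1)\setminus\{1/2\}$ after a fall, and $C(q,q)=q^2$ otherwise. A residual-based test finds predictable tail dependence where there is none.

Existing remedies restrict the volatility. It may be a smooth function of finitely many variables (Neumeyer et al., 2019; Hušková et al., 2019), a piecewise smooth function of time (Dette et al., 2019), or a factor common to all series of an elliptical model (Archakov, 2026). Bücher et al. (2014) ask whether copula changes can be detected without constant margins. Wied (2017) judges a fluctuation test for correlations under arbitrary variance changes to be "at least extremely difficult if not impossible". Sign methods need no volatility model (Blomqvist, 1950; Coudin and Dufour, 2009; Hansen and Luo, 2023), but they see the copula at a single point and miss changes inside the lower tail.

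We show that much more than the signs can be used, and determine how much.

1. Our omnibus test has finite-sample level for every volatility process, innovation law and predetermined state (Theorem 1). It needs no stationarity, mixing or moment condition, and no bootstrap.
2. A stationary ergodic process either has a constant conditional copula under some volatility process with i.i.d. innovations, or is eventually rejected (Theorem 2, Corollary 1). Changes confined to the downside are always detected (Corollary 2).
3. We obtain the local power envelope of all volatility-robust tests and attain it without knowing the innovation law (Theorems 3 and 4). For downside alternatives and elliptical innovations, an accurate filter retains at least half of the known-volatility information, although validity never depends on its accuracy (Proposition 2).

The number of series is arbitrary, and the state may contain lagged pseudo-observations. MOW leave both extensions open.

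The starting point is that volatility multiplies the Mellin transforms (Epstein, 1948) of all orthants by the same factor. The resulting rank condition resembles the cross-relation of blind channel identification (Xu et al., 1995). Removing a latent variable by exact moment conditions is the idea of functional differencing (Bonhomme, 2012; Bonhomme et al., 2025). There the conditional density is parametric, whereas here it is unknown. Boshnakov and Ravagli (2021) use signed powers to check univariate volatility models with symmetric innovations.

Section 2 states the hypothesis, Section 3 defines the tests, and Section 4 gives their properties. Section 5 treats examples and Section 6 concludes. Proofs are in the appendix.

**Notation.** Products, quotients, exponentials and logarithms of vectors are taken coordinatewise. Let $\mathbb X=(\mathbb R\setminus\{0\})^J$. For $y\in\mathbb X$, the sign vector $S(y)\in\{-,+\}^J$ labels the orthant, and $L(y)=(\log|y_j|)_{j\le J}$. For a law $Q$ on $\mathbb X$, put
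$$Q_a=Q\{S=a,\ L\in\cdot\},\qquad \varphi_a(\omega)=\int e^{i\omega^\top x}Q_a(dx),\qquad \varphi=(\varphi_a)_a .$$
We write $|\cdot|$ for the Euclidean norm of vectors and arrays. For an array-valued function of $\omega\in\mathbb R^J$, let $\|A\|_r^r=\int|A(\omega)|^r\pi(d\omega)$, where $\pi$ is the standard normal law. The real inner product belonging to $\|\cdot\|_2$ is $\langle\cdot,\cdot\rangle$. Finally, $Pf=\int f\,dP$ and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## 2 Model and testing problem

We observe returns $Y_t\in\mathbb R^J$ and a state $Z_t$ in a Polish space $\mathcal Z$, for $t=1,\dots,n$. The conditional mean model $\mu_t(\lambda)$ is continuous in $\lambda\in\Theta$, with $\Theta$ compact. The user also supplies a volatility filter $\tilde\sigma_t\in(0,\infty)^J$, such as a recursively estimated GARCH forecast or simply $\tilde\sigma_t\equiv1$. The filter affects only power.

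**Null hypothesis $H_0$.** There is a filtration $(\mathcal F_t)$, possibly containing latent variables, to which $Y_t$ is adapted and for which $Z_t$, $\tilde\sigma_t$ and $\mu_t(\cdot)$ are predictable. For some $\lambda_0\in\Theta$, some predictable $\sigma_t\in(0,\infty)^J$ and some law $Q$ on $\mathbb X$,
$$Y_t=\mu_t(\lambda_0)+\sigma_t\varepsilon_t,\qquad \varepsilon_t\mid\mathcal F_{t-1}\sim Q .$$

Under $H_0$ the conditional copula is that of $Q$ at every date. If the innovation margins are constant, as MOW assume, then $H_0$ is their hypothesis of no dependence predictability with the restriction on $\sigma_t$ removed. Volatility may be stochastic, rough, explosive or subject to breaks, and may depend on past innovations in any way.

Write
$$X_t(\lambda)=\frac{Y_t-\mu_t(\lambda)}{\tilde\sigma_t},\qquad \eta_t=\log\frac{\sigma_t}{\tilde\sigma_t},\qquad V_t=(t/n,Z_t).$$
Thus $X_t:=X_t(\lambda_0)=e^{\eta_t}\varepsilon_t$, where $\eta_t$ is the filter error. Including time in $V_t$ gives power against structural breaks.

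**Assumption 1.** The instruments $f_k:[0,1]\times\mathcal Z\to[-1,1]$, $k\ge1$, are continuous and $k$-Lipschitz in the first argument, and $f_1\equiv1$. A finite signed measure that integrates every $f_k$ to zero is zero.

Such instruments exist for every $\mathcal Z$, and we maintain Assumption 1 throughout. Let $\phi=(2^{-k/2}f_k)_{k\ge1}$. Define a matrix with one row per instrument and one column per orthant:
$$\xi(v,x)(\omega)=\Big(\phi_k(v)\,e^{i\omega^\top L(x)}\,\mathbf 1\{S(x)=a\}\Big)_{k,a}.$$
Set $\xi=0$ if $x\notin\mathbb X$. Then $|\xi|\le1$, and under $H_0$
$$m_t(\omega):=\mathsf E[\xi(V_t,X_t)(\omega)\mid\mathcal F_{t-1}]=e^{i\omega^\top\eta_t}\,\phi(V_t)\,\varphi(\omega)^\top. \tag{1}$$
These matrices share the factor $\varphi(\omega)^\top$. Every average of them therefore has rank at most one, whatever the volatility.

## 3 Test statistics

### 3.1 An omnibus test

Let $\bar\xi_\lambda=n^{-1}\sum_t\xi(V_t,X_t(\lambda))$, and define
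$$T_n=\sqrt n\inf_{\lambda,\,Q,\,\eta_1,\dots,\eta_n}\Big\|\bar\xi_\lambda-\frac1n\sum_{t=1}^n e^{i\omega^\top\eta_t}\phi(V_t)\varphi(\omega)^\top\Big\|_2 .$$
This measures how well the best volatility path and innovation law explain the data. Let $T_n^-\le T_n$ be the statistic obtained when the subtracted matrix may be any matrix of rank at most one at each $\omega$. For given $\lambda$ and $\omega$, its integrand is the sum of all but the largest eigenvalue of the $2^J\times2^J$ matrix $\bar\xi_\lambda^*\bar\xi_\lambda$. Both tests reject above $c_\alpha=2\sqrt{\log(2/\alpha)}$.

### 3.2 A directional test

For this test the mean is known. For matrices $A,B$, define the symmetric bilinear map
$$(A\wedge B)_{klab}=\tfrac12\,(A_{ka}B_{lb}+A_{lb}B_{ka}-A_{kb}B_{la}-A_{la}B_{kb}).$$
The entries of $A\wedge A$ are the $2\times2$ minors of $A$. Moreover,
$$|A\wedge B|\le2|A||B|,\qquad (u\varphi^\top)\wedge(u'\varphi^\top)=0\quad\text{for all }u,u'. \tag{2}$$
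The kernel $\xi(v,x)\wedge\xi(v',x')$ compares the sign patterns of two dates given the product of their absolute returns. In that product it is immaterial which volatility multiplied which innovation.

Call a function of $(v,x)=((\tau,z),x)$ *regular* if it is bounded, measurable, and continuous in $\tau$ outside a fixed finite set. The user picks a regular score $g$ describing the alternative of interest. Let $n_0=\lceil n^{2/3}\rceil$, $n_1=n-n_0$ and $\kappa=1/\log n$.

1. Let $\tilde P$ be the law of $((\tau,Z_t),X_t)$ when $\tau$ and $t$ are independent and uniform on $[0,1]$ and $\{1,\dots,n_0\}$. Let $\hat P$ be the empirical law of $(V_t,X_t)$, $t>n_0$. Put $\tilde\xi=\tilde P\xi$ and $\hat\xi=\hat P\xi$.
2. Let $\hat\theta$ minimize $\tilde P(g-\langle\theta,\tilde\xi\wedge\xi\rangle)^2+\kappa\|\theta\|_2^2$. Put $\hat\psi=\langle\hat\theta,\tilde\xi\wedge\xi\rangle$ and $s^2=\tilde P\hat\psi^2$. This is a regularized choice from a continuum of moments, as in Carrasco and Florens (2000).
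3. Compute $D_n=\sqrt{n_1}\,\langle\hat\theta,\hat\xi\wedge\hat\xi\rangle/(2s)$, and check the stability event
$$E_n=\big\{s>0,\ \ \|\hat\theta\|_2(\|\hat\xi-\tilde\xi\|_4+n^{-1/4})\le\kappa s,\ \ |\hat P\hat\psi^2-s^2|\le\kappa s^2\big\}.$$
4. Reject, written $\chi_n=1$, if $E_n$ occurs and $D_n>z_\alpha$, or if $T_n>\log n$.

## 4 Finite-sample and asymptotic properties

### 4.1 Further assumptions

The following conditions concern power only. No statement about level uses them.

**Assumption 2.** Almost surely, the empirical law of $(V_t,X_t(\cdot))_{t\le n}$ on $[0,1]\times\mathcal Z\times C(\Theta;\mathbb R^J)$ converges weakly to the law of some $(V,X(\cdot))$. For each $\lambda$, $X(\lambda)\in\mathbb X$ almost surely.

This covers stationary ergodic data, and data that switch between such regimes at fixed sample fractions.

**Assumption 3.** The mean is known and $H_0$ holds. The process $(Z_t,\eta_t,\varepsilon_t)$ is strictly stationary and strongly mixing, with coefficients $O(k^{-c})$ for some $c>0$.

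Assumption 3 describes the reference model $\mathbb P$ around which local alternatives are built. The filter may be misspecified. The next assumption is needed only for the upper bound on power.

**Assumption 4.**

1. At each date, $(Z_t,\tilde\sigma_t)$ is drawn from a kernel that depends only on the observed past. Then $\eta_t$ is drawn from a law $G_{Z_t}$, and then $\varepsilon_t$ from $Q$.
2. There is a continuous subadditive $N:\mathbb R^J\to[0,\infty)$ such that $w=e^{-N}$ satisfies $\int w^{1/2}<\infty$. Each $Q_a$ has a density $q_a\asymp w$, and $p_{z,a}:=G_z*q_a\le Cw$ for all $z,a$.
3. If $|u|\le w^{-1/2}$ and $\mathsf E[u(L(X_1)+y)\mathbf 1\{S(X_1)=b\}\mid Z_1]=0$ almost surely for all $y$ and $b$, then $u=0$ almost everywhere.

Part 1 includes the case of a correct filter, $\eta_t=0$. Part 3 is a completeness condition. Section 5 verifies parts 2 and 3 for Student innovations.

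### 4.2 Properties of the omnibus test

**Theorem 1.** *Under $H_0$, for all $n\ge1$ and $c>0$,*
$$\mathbb P(T_n^-\ge c)\le\mathbb P(T_n\ge c)\le2e^{-c^2/4}.$$

Let $\mathcal P_0$ be the set of laws of $(V,e^\eta\varepsilon)$ in which $\varepsilon\in\mathbb X$ is independent of $(V,\eta)$.

**Theorem 2.** *Let Assumption 2 hold.*

1. *If there is no $\lambda$ for which the law of $(V,X(\lambda))$ lies in $\mathcal P_0$, then $\liminf_nT_n/\sqrt n>0$ almost surely.*
2. *If, for every $\lambda$, the matrix $\mathsf E\,\xi(V,X(\lambda))(\omega)$ has rank at least two for some $\omega$, then $\liminf_nT_n^-/\sqrt n>0$ almost surely.*

Taking the whole past as the state leaves no gap between null and alternative.

**Corollary 1.** *Let $(Y_t)_{t\in\mathbb Z}$ be stationary and ergodic. Let $\mu_t(\lambda)$ be a continuous function of $\lambda$ and finitely many observed lags, with $Y_t-\mu_t(\lambda)\in\mathbb X$ almost surely for each $\lambda$. Take $\tilde\sigma_t=1$ and $Z_t=(Y_{t-1},Y_{t-2},\dots)$. Let each $f_k$ depend on finitely many lags, with unobserved lags set to zero. Then exactly one of the following holds.*

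1. *The process satisfies $H_0$, on an extension of the probability space, and $\mathbb P(T_n>c_\alpha)\le\alpha$ for every $n$.*
2. *$\liminf_nT_n/\sqrt n>0$ almost surely.*

Say that $Q$ has *exponential log-moments* if $Qe^{c|L|}<\infty$ for some $c>0$. Bounded marginal densities and one finite moment of positive order suffice.

**Corollary 2.** *Let the mean be known and let Assumption 2 hold with $X=e^\eta\varepsilon$, where $\varepsilon\mid(V,\eta)\sim Q^V$ and the law of $(V,\eta)$ is arbitrary. Suppose the laws $Q^v$ have exponential log-moments and all coincide on some orthant of positive mass. If $Q^V$ is not almost surely constant, then $\liminf_nT_n^-/\sqrt n>0$ almost surely.*

For innovations with median zero, this covers every alternative that rearranges copula mass inside $[0,1/2]^2$, as in the patchwork design of MOW. Such alternatives leave the distribution of the signs unchanged.

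### 4.3 Local power and efficiency

Under Assumption 3, let $h$ be regular with $\int h(v,e)Q(de)=0$ for all $v$. The local alternative $\mathbb P_{n,h}$ is defined by
$$\frac{d\mathbb P_{n,h}}{d\mathbb P}=\prod_{t=1}^n\big(1+n^{-1/2}h(V_t,\varepsilon_t)\big).$$
It tilts the innovation law according to date and state. Local changes of the copula, with or without breaks, are special cases.

Let $P$ be the law of $(V,\eta,\varepsilon)=((\tau,Z_1),\eta_1,\varepsilon_1)$, with $\tau$ an independent uniform variable, and let $X=e^\eta\varepsilon$. Write $\|\cdot\|_P$ for the norm of $L^2(P)$, and define
$$\bar h=\mathsf E[h(V,\varepsilon)\mid V,X],\qquad \xi_0=P\xi,\qquad \zeta=\xi_0\wedge\xi,\qquad \psi_\theta=\langle\theta,\zeta\rangle .$$
By (1) and (2), $\psi_\theta(V_t,X_t)$ is a martingale difference for every volatility process. Let $\Pi$ be the orthogonal projection onto the closure $\mathcal M$ of $\{\psi_\theta:\|\theta\|_2<\infty\}$ in $L^2(P)$, and set
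$$I(h)=\|\Pi\bar h\|_P^2 .$$

**Theorem 3.** *Let the mean be known and let $g$ be regular.*

1. *$\limsup_n\sup_{H_0}\mathbb P(\chi_n=1)\le\alpha$.*
2. *Under Assumption 3, if $\Pi g\ne0$, then*
$$\mathbb P_{n,h}(\chi_n=1)\to\Phi\big(P[\bar h\,\Pi g]/\|\Pi g\|_P-z_\alpha\big).$$
*For $g=\bar h$ the limit is $\Phi(\sqrt{I(h)}-z_\alpha)$.*
3. *Under Assumption 3, if $I(h)>0$, then $\lim_{K\to\infty}\liminf_n\mathbb P_{n,Kh}(T_n^->c_\alpha)=1$.*

**Theorem 4.** *Under Assumptions 3 and 4, every sequence of tests $\chi_n'$ with $\limsup_n\sup_{H_0}\mathsf E\chi_n'\le\alpha$ satisfies*
$$\limsup_n\mathsf E_{n,h}\chi'_n\le\Phi\big(\sqrt{I(h)}-z_\alpha\big).$$

Under these assumptions, the rank condition thus contains all the root-$n$ information. If $I(h)=0$, no valid test has local power above its level. If $I(h)>0$, the omnibus test detects $h$ at the root-$n$ rate, and the directional test with $g=\bar h$ is asymptotically most powerful. The directional test is also consistent whenever Theorem 2 applies.

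## 5 Examples

**Proposition 1.** *Let $\eta_t=0$. Parts 2 and 3 of Assumption 4 hold in the following cases.*

1. *$Q$ is bivariate Student with any degrees of freedom $\nu>0$ and any correlation $|\rho|<1$.*
2. *$Q$ is obtained from a law with $0\ne q_a\le C(1+|x|)^{-2J-2}$ for all $a$, and $\varphi(\omega)\ne0$ for all $\omega$, by a rare shock. With probability $\delta\in(0,1/2)$, the innovation is multiplied by $e^U$, where $U$ is independent with density proportional to $(1+|x|)^{-2J-2}$. The initial law may be any nondegenerate centred bivariate normal.*

*The shock in case 2 does not increase $I(h)$ if it leaves the law of $Z_t$ unchanged.*

The envelope is therefore exact for the GARCH-$t$ benchmark. With normal innovations and an exogenous state, any power in excess of it is destroyed by arbitrarily rare volatility shocks.

**Proposition 2.** *Let Assumption 3 hold and let $Q$ have exponential log-moments.*

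1. *If $h(v,\cdot)$ vanishes on a fixed orthant of positive mass, and $h(V,\cdot)$ is not almost surely constant as an element of $L^1(Q)$, then $I(h)>0$.*
2. *Let $\eta_t=0$ and $h(v,e)=\beta(v)\gamma(e)$. Put $I^*=\operatorname{var}(\beta(V))\,Q\gamma^2$, which is the information when the volatility is known and $Q$ is not. Then $I(h)/I^*$ satisfies the following bounds.*

| Symmetry of $Q$ | Direction $\gamma$ | $I(h)/I^*$ |
|---|---|---|
| $e\mapsto-e$ (all centred elliptical laws) | supported in one orthant | $\ge1/2$ |
| all sign changes | supported in one orthant | $\ge1-2^{-J}$ |
| all sign changes | odd in one coordinate (e.g. a correlation change) | $=1$ |

## 6 Concluding remarks

Dependence predictability can be tested without a volatility model. What cannot be tested is the part that a volatility mixture reproduces: the set $\mathcal P_0$ for fixed alternatives, and the directions with $I(h)=0$ for local ones.

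Some limitations remain. As with residual-based tests, a rejection concerns the copula only if the mean model is correct and the shapes of the innovation margins are constant. The local theory assumes a known mean. Finally, $c_\alpha$ is conservative, the tuning of the directional test is asymptotic, and we have not studied finite-sample power numerically.

## References

Archakov, I. (2026): "A robust similarity estimator," arXiv:2601.12198.

Blomqvist, N. (1950): "On a measure of dependence between two random variables," *Ann. Math. Statist.*, 21.

Bonhomme, S. (2012): "Functional differencing," *Econometrica*, 80.

Bonhomme, S., K. Dano, and B. Graham (2025): "Moment restrictions for nonlinear panel data models with feedback," arXiv:2506.12569.

Boshnakov, G., and D. Ravagli (2021): "A signed power transformation with application to white noise testing," arXiv:2109.00280.

Bücher, A., I. Kojadinovic, T. Rohmer, and J. Segers (2014): "Detecting changes in cross-sectional dependence in multivariate time series," *J. Multivariate Anal.*, 132.

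Carrasco, M., and J.-P. Florens (2000): "Generalization of GMM to a continuum of moment conditions," *Econometric Theory*, 16.

Chen, X., and Y. Fan (2006): "Estimation and model selection of semiparametric copula-based multivariate dynamic models under copula misspecification," *J. Econometrics*, 135.

Coudin, E., and J.-M. Dufour (2009): "Finite-sample distribution-free inference in linear median regressions under heteroscedasticity and non-linear dependence of unknown form," *Econometrics J.*, 12.

Dehling, H., and W. Philipp (1982): "Almost sure invariance principles for weakly dependent vector-valued random variables," *Ann. Probab.*, 10.

Dette, H., W. Wu, and Z. Zhou (2019): "Change point analysis of correlation in non-stationary time series," *Statist. Sinica*, 29.

Epstein, B. (1948): "Some applications of the Mellin transform in statistics," *Ann. Math. Statist.*, 19.

Forbes, K., and R. Rigobon (2002): "No contagion, only interdependence," *J. Finance*, 57.

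Hall, P., and C. Heyde (1980): *Martingale Limit Theory and Its Application*, Academic Press.

Hansen, P. R., and Y. Luo (2023): "Robust estimation of realized correlation," working paper.

Hušková, M., N. Neumeyer, T. Niebuhr, and L. Selk (2019): "Specification testing in nonparametric AR-ARCH models," *Scand. J. Statist.*, 46.

Mayer, A., T. Oka, and D. Wied (2026): "Local Gaussian copula inference with structural breaks: testing dependence predictability," arXiv preprint.

Neumeyer, N., M. Omelka, and Š. Hudecová (2019): "A copula approach for dependence modeling in multivariate nonparametric time series," *J. Multivariate Anal.*, 171.

Parthasarathy, K. R. (1967): *Probability Measures on Metric Spaces*, Academic Press.

Patton, A. (2006): "Modelling asymmetric exchange rate dependence," *Internat. Econom. Rev.*, 47.

Pinelis, I. (1994): "Optimum bounds for the distributions of martingales in Banach spaces," *Ann. Probab.*, 22.

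Reiter, H., and J. Stegeman (2000): *Classical Harmonic Analysis and Locally Compact Groups*, Oxford University Press.

Wied, D. (2017): "A nonparametric test for a constant correlation matrix," *Econometric Rev.*, 36.

Xu, G., H. Liu, L. Tong, and T. Kailath (1995): "A least-squares approach to blind channel identification," *IEEE Trans. Signal Process.*, 43.

## Appendix A. Proof of Theorem 1

Pinelis (1994, Theorem 3.5) shows that Hilbert-valued martingale differences of norm at most $b$ satisfy
$$\mathbb P\Big(\Big\|\sum_{t\le n}d_t\Big\|\ge c\sqrt n\Big)\le2e^{-c^2/(2b^2)}. \tag{A.1}$$
Take $d_t=\xi(V_t,X_t)-m_t$. Inserting the true $\lambda_0$, $Q$ and $\eta_t$ in the infimum gives $T_n\le\|n^{-1/2}\sum_td_t\|_2$. For $x,x'\in\mathbb X$,
$$\langle\xi(v,x),\xi(v,x')\rangle=|\phi(v)|^2\,\mathbf 1\{S(x)=S(x')\}\,e^{-|L(x)-L(x')|^2/2}\ge0 .$$
Hence $\|\xi(v,x)-\xi(v,x')\|_2\le\sqrt2$. By convexity $\|d_t\|_2\le\sqrt2$, and (A.1) applies with $b=\sqrt2$. $\square$

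## Appendix B. Proofs of Theorem 2 and its corollaries

### B.1 Proof of Theorem 2

Fix a realization for which Assumption 2 holds, and suppose $T_n/\sqrt n\to0$ along a subsequence. Along a further subsequence, approximate minimizers satisfy $\lambda_n\to\lambda$. Let $P_\lambda$ be the law of $(V,X(\lambda))$.

By the extended continuous mapping theorem, the empirical law of $(V_t,X_t(\lambda_n))$ converges to $P_\lambda$. The entries of $\xi$ are bounded and $P_\lambda$-almost everywhere continuous. Dominated convergence over $k$ and $\omega$ gives $\|\bar\xi_{\lambda_n}-P_\lambda\xi\|_2\to0$.

The matrix subtracted in $T_n$ equals $P_n'\xi$ for a law $P'_n\in\mathcal P_0$ whose $V$-marginal is the empirical one. So $\|P_n'\xi-P_\lambda\xi\|_2\to0$. Since $f_1=1$, the characteristic functions of $L$ under $P_n'$ converge in $L^2(\pi)$ to a characteristic function. Lévy's truncation inequality shows that $L$ is tight.

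We now use shift-compactness (Parthasarathy, 1967). Under $P_n'$, write $L=L(\varepsilon^{(n)})+\eta^{(n)}$. Move a constant between the summands so that every coordinate of $L(\varepsilon^{(n)})$ has median zero. By independence,
$$P_n'(\pm\eta^{(n)}_j>x)\le2P_n'(\pm L_j>x).$$
Thus $(V,\eta^{(n)})$ is tight, and $\varepsilon^{(n)}$ is tight in $\mathbb X$. Independence survives weak limits, so a subsequence of $P_n'$ converges to some $P'\in\mathcal P_0$ with $P'\xi=P_\lambda\xi$. Fourier uniqueness and Assumption 1 give $P'=P_\lambda$. This contradicts the hypothesis of part 1.

For part 2, the distance to the matrices of rank at most one is 1-Lipschitz. If $T_n^-/\sqrt n\to0$ along a subsequence, the same convergence of $\bar\xi_{\lambda_n}$ shows that $P_\lambda\xi$ has rank at most one for almost all $\omega$. By continuity this holds for all $\omega$, a contradiction. $\square$

### B.2 Proof of Corollary 1

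Setting unobserved lags to zero changes each $f_k(V_t)$ at finitely many dates, so it changes $T_n/\sqrt n$ by $o(1)$. The ergodic theorem gives Assumption 2. If statement 2 fails, Theorem 2 yields a $\lambda$ such that $(Z_t,X_t(\lambda))$ has the law of $(Z,e^\eta\varepsilon)$, with $\varepsilon$ independent of $(Z,\eta)$.

Let $\mathsf K(z,x;\cdot)$ be the conditional law of $\eta$ given $(Z,e^\eta\varepsilon)=(z,x)$. Using i.i.d. uniform variables $U_t$ independent of the data, draw $\eta_t$ from $\mathsf K(Z_t,X_t(\lambda);\cdot)$. Put
$$\varepsilon_t=e^{-\eta_t}X_t(\lambda),\qquad \mathcal F_{t-1}=\sigma\big(Z_t,\ \eta_t,\ (U_r)_{r<t}\big).$$
This is a filtration, because $\eta_t$ is a function of $(Z_{t+1},U_t)$. The triple $(Z_t,\eta_t,\varepsilon_t)$ has the law of $(Z,\eta,\varepsilon)$ and is independent of $(U_r)_{r<t}$. Hence $\varepsilon_t$ is independent of $\mathcal F_{t-1}$, and $H_0$ holds with $\sigma_t=e^{\eta_t}$. Theorem 1 gives the level, and shows that statements 1 and 2 exclude each other. $\square$

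### B.3 Proof of Corollary 2

Let $b$ be the common orthant, and let $\gamma_v$ be the characteristic function of $\eta$ given $V=v$. Suppose all minors of $\mathsf E\xi$ involving column $b$ vanish. Applying Assumption 1 to each of the two row indices gives, for almost all pairs $(v,v')$,
$$\gamma_v(\omega)\,\gamma_{v'}(\omega)\,\varphi_b(\omega)\,\{\varphi^v_a(\omega)-\varphi^{v'}_a(\omega)\}=0\qquad\text{for all }a.$$
This holds first for rational $\omega$, and then for all $\omega$ by continuity. The first three factors are nonzero near the origin. The last factor is real-analytic by the moment condition, so it vanishes identically.

Hence $Q^v=Q^{v'}$ for almost all pairs, contrary to the hypothesis. Some minor is therefore nonzero, and Theorem 2(2) applies. $\square$

## Appendix C. Proof of Theorem 3

**Lemma C.1.** *Let $M_n$ be a sum of martingale differences bounded by $\delta_n\to0$, with total conditional variance $W_n$. If $\delta_n'\to0$, then*
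$$\limsup_n\mathbb P(M_n>z,\ |W_n-1|\le\delta'_n)\le1-\Phi(z).$$

*Proof.* Append $n$ independent increments $\pm n^{-1/2}$, and stop when the accumulated conditional variance first reaches one. The stopped sum is asymptotically standard normal by the martingale central limit theorem (Hall and Heyde, 1980, Chapter 3).

Put $\delta_n''=\delta_n'+\delta_n^2+1/n$. On $\{|W_n-1|\le\delta_n'\}$, both the stopped sum and $M_n$ are values taken while the accumulated variance is within $\delta_n''$ of one. By Doob's inequality, the oscillation of the martingale over this window is $o_p(1)$. $\square$

### C.1 Proof of part 1

Take any sequence of null laws, and write $\mathsf E_{t-1}$ for expectation given $\mathcal F_{t-1}$. By Theorem 1, the event $T_n>\log n$ is negligible.

Let $\hat d$ and $\tilde d$ be the martingale parts of $\hat\xi$ and $\tilde\xi$. By (1), both $\hat\xi-\hat d$ and $\tilde\xi-\tilde d$ have the form $u(\omega)\varphi(\omega)^\top$. Applying (A.1) at each $\omega$ and integrating gives
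$$\|\hat d\|_4=O_p(n^{-1/2}),\qquad \|\tilde d\|_4=O_p(n^{-1/3}).$$
By (2), $(\hat\xi-\hat d)\wedge(\hat\xi-\hat d)=0$. Therefore
$$\hat\xi\wedge\hat\xi=2\,\tilde\xi\wedge\hat d+2\,(\hat\xi-\tilde\xi)\wedge\hat d-\hat d\wedge\hat d. \tag{C.1}$$

Consider the $\mathcal F_{n_0}$-measurable event $E_n'=\{s>0,\ \|\hat\theta\|_2\le\kappa sn^{1/4}\}$, which contains $E_n$. Put $y_t=\mathbf 1_{E_n'}\hat\psi(V_t,X_t)/s$, so that $|y_t|\le2\kappa n^{1/4}$. On $E_n$, (C.1) and (2) give
$$D_n=n_1^{-1/2}\sum_{t>n_0}(y_t-\mathsf E_{t-1}y_t)+R_n, \tag{C.2}$$
where
$$|R_n|\le\sqrt n\,\frac{\|\hat\theta\|_2}{s}\Big(2\|\hat\xi-\tilde\xi\|_4\|\hat d\|_4+\|\hat d\|_4^2\Big)=O_p(\kappa).$$

It remains to control the conditional variance. Since $\tilde\xi\wedge m_t=\tilde d\wedge m_t$,
$$\max_t|\mathsf E_{t-1}y_t|\le2\kappa n^{1/4}\|\tilde d\|_2=o_p(1).$$
The martingale average $n_1^{-1}\sum_{t>n_0}(y_t^2-\mathsf E_{t-1}y_t^2)$ has variance at most $16\kappa^4n/n_1\to0$. On $E_n$ we also have $|n_1^{-1}\sum y_t^2-1|\le\kappa$. So the martingale in (C.2) has conditional variance $1+o_p(1)$ on $E_n$, and its increments are uniformly $o(1)$. Lemma C.1 completes the proof. $\square$

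### C.2 Proof of part 2

We work under $\mathbb P$. Bounded Hilbert-valued variables whose $\sigma$-fields have strong mixing coefficient $a$ satisfy
$$|\mathsf E\langle A,B\rangle-\langle\mathsf EA,\mathsf EB\rangle|\le10\,a\,\|A\|_\infty\|B\|_\infty$$
(Dehling and Philipp, 1982). Also, $\phi$ is Lipschitz in $\tau$. Hence, for some $c>0$, the following are $O_p(n^{-c})$ in their Hilbert norms:

- $(\tilde P-P)F$ and $(\hat P-P)F$, for $F=\xi$ and $F=\zeta\otimes\zeta$;
- $(\tilde P-P)(g\zeta)$.

Since $|\hat\xi-\tilde\xi|\le2$, the norm $\|\hat\xi-\tilde\xi\|_4$ is also polynomially small.

Comparison with $\theta=0$ gives $\|\hat\theta\|_2^2\le\|g\|_\infty^2\log n$. Uniformly on this ball, the unpenalized criterion minus $\tilde Pg^2$ equals
$$\|\psi_\theta-\Pi g\|_P^2-\|\Pi g\|_P^2+o_p(1).$$
Comparing $\hat\theta$ with fixed $\theta$ for which $\psi_\theta$ is arbitrarily close to $\Pi g$ yields $\|\psi_{\hat\theta}-\Pi g\|_P\to_p0$. Both $s^2$ and $\hat P\hat\psi^2$ differ from $\|\psi_{\hat\theta}\|_P^2$ by $O_p(n^{-c}\log n)$. Thus $s\to_p\|\Pi g\|_P>0$ and $\mathbb P(E_n)\to1$.

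For fixed $\theta$, consider the martingale
$$n_1^{-1/2}\sum_{t>n_0}\big\{\hat\psi(V_t,X_t)-\mathsf E_{t-1}\hat\psi(V_t,X_t)-\psi_\theta(V_t,X_t)\big\}.$$
Its conditional variance is at most
$$\hat P(\hat\psi-\psi_\theta)^2+o_p(1)=\|\Pi g-\psi_\theta\|_P^2+o_p(1).$$
By Lenglart's inequality, it is arbitrarily small in probability when $\psi_\theta$ is close to $\Pi g$.

The sums $n^{-1/2}\sum\psi_\theta(V_t,X_t)$ and $n^{-1/2}\sum h(V_t,\varepsilon_t)$ are martingales with bounded increments. Their empirical second moments converge, by mixing and regularity, so they are jointly asymptotically normal. Furthermore,
$$\log\frac{d\mathbb P_{n,h}}{d\mathbb P}=n^{-1/2}\sum_th(V_t,\varepsilon_t)-\tfrac12Ph^2+o_p(1).$$
Let $\psi_\theta\to\Pi g$ and use (C.2). Le Cam's third lemma gives
$$D_n\Rightarrow\mathcal N\big(P[\bar h\,\Pi g]/\|\Pi g\|_P,\ 1\big)\quad\text{under }\mathbb P_{n,h}.$$
By contiguity, $E_n^c$ and $\{T_n>\log n\}$ remain negligible. $\square$

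### C.3 Proof of part 3

Let $A_1$ be a best rank-one approximation of a matrix $A$ with $|A|\le1$. Then $A\wedge A=(A-A_1)\wedge(A+A_1)$, so $|A\wedge A|\le4|A-A_1|$.

Choose $\theta$ with $\|\theta\|_2=1$ and $P[\bar h\psi_\theta]>0$. Use (C.1) for the full sample, with $\xi_0$ in place of $\tilde\xi$. Under $\mathbb P$,
$$4T_n^-\ge\sqrt n\,\langle\theta,\bar\xi\wedge\bar\xi\rangle=2n^{-1/2}\sum_t\psi_\theta(V_t,X_t)+o_p(1).$$
Under $\mathbb P_{n,Kh}$ the right side converges to $\mathcal N(2KP[\bar h\psi_\theta],\,4P\psi_\theta^2)$. Let $K\to\infty$. $\square$

## Appendix D. Proof of Theorem 4

We show that null models can reproduce the score $\bar h-\Pi\bar h$ to any accuracy. Let $\Lambda$ be the law of $V$. We regard functions of $X$ as functions of $(a,x)=(S(X),L(X))$, and write $p_{v,a}=p_{z,a}$ for $v=(\tau,z)$.

**Step 1: function spaces.** The bound $p_{z,a}\le Cw$ makes the laws $G_z$ uniformly tight. By subadditivity of $N$, it follows that $p_{z,a}\asymp w$ uniformly in $z$.

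Let $\mathbb L$ be the space of functions $r_{v,a}(x)$ with norm
$$\|r\|^2=\sum_a\iint r_{v,a}(x)^2\,w(x)^{-1}\,dx\,\Lambda(dv).$$
Then $\|r\|\asymp\|r/p\|_P$. Let $\mathbb B=L^1(w^{-1/2}dx)$, which contains $w$. Translation by $y$ has norm at most $e^{N(y)/2}$ on $\mathbb L$ and on $\mathbb B$, and is strongly continuous. Hence $\|r*k\|\le\|r\|\,\|k\|_{\mathbb B}$.

Convolution with $G_z$ is bounded on $L^2(w^{-1})$, uniformly in $z$. This follows from $G_z*w\le Cw$ and
$$(G_z*d)^2\le(G_z*w)\cdot\big(G_z*(d^2/w)\big).$$

Let $\mathcal T$ be the closure in $\mathbb L$ of the functions
$$q_a*\dot G_v+G_z*\dot q_a, \tag{D.1}$$
where $\dot G_v(x)$ and $\dot q_a(x)$ are bounded, continuous, and vanish for $x$ outside a ball. The space $\mathcal T$ is translation invariant. By the bounds above, it contains (D.1) for all $\dot G\in L^2(\Lambda\otimes w^{-1})$ and $\dot q_a\in L^2(w^{-1})$.

**Step 2: $r:=(\bar h-\Pi\bar h)p$ lies in $\mathcal T$.** For an instrument index $l$, put
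$$r_{l,a}=\int f_l(v)\,r_{v,a}\,\Lambda(dv),$$
and define $p_{l,a}$ and $G_l$ in the same way. Then $p_{l,a}=G_l*q_a$.

Orthogonality to $\mathcal M$ means $\xi_0\wedge P[(r/p)\xi]=0$. By Fourier uniqueness, for all $k,l,a,b$,
$$r_{k,a}*p_{l,b}=r_{k,b}*p_{l,a}+p_{k,b}*r_{l,a}-p_{k,a}*r_{l,b}.$$
Assumption 1 allows us to replace the index $k$ by almost every $v$. This gives
$$r_{v,a}*p_{l,b}=q_a*(G_l*r_{v,b})+G_z*(q_b*r_{l,a}-q_a*r_{l,b}).$$
For fixed $(l,b)$, the right side has the form (D.1) and belongs to $\mathcal T$.

Therefore $\{k\in\mathbb B:r*k\in\mathcal T\}$ is a closed, translation-invariant subspace containing every $p_{l,b}$. By Assumptions 1 and 4(3), no nonzero functional on $\mathbb B$ annihilates all translates of these functions. By the Hahn–Banach theorem the subspace is all of $\mathbb B$. Letting $k$ run through an approximate identity gives $r\in\mathcal T$.

**Step 3: the directions (D.1) arise from null models.** Fix bounded, continuous and compactly supported $\dot G,\dot q$ as in (D.1). We must keep the perturbed volatility law nonnegative even when $G_z$ is a point mass.

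By uniform tightness, a large multiple $k$ of the indicator of a large ball satisfies $G_z*k\ge|\dot G_v|$ for all $v$. Put
$$G_v^{(n)}=G_z+n^{-1/2}(\dot G_v+G_z*k),\qquad q_a^{(n)}=q_a+n^{-1/2}(\dot q_a-q_a*k).$$
The first is a nonnegative measure. The second is nonnegative for large $n$, because $|\dot q_a|+q_a*k\le Cq_a$. The terms in $k$ cancel to first order, so
$$G_v^{(n)}*q_a^{(n)}=p_{v,a}\,\{1+n^{-1/2}u_0+O(n^{-1})\}$$
uniformly, where $u_0$ is (D.1) divided by $p$. The function $u_0$ is regular.

Normalize $G_v^{(n)}$ and $q^{(n)}$ to total mass one. This replaces $u_0$ by $u=u_0-\mathsf E[u_0\mid V]$. Use these laws in the scheme of Assumption 4(1), keeping the kernels of $(Z_t,\tilde\sigma_t)$. The innovation law is the same at all dates, so the resulting model $\mathbb P_n^0$ satisfies $H_0$.

**Step 4: conclusion.** For the observed data, the likelihood ratios of $\mathbb P_{n,h}$ and $\mathbb P_n^0$ with respect to $\mathbb P$ are
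$$\prod_t\{1+n^{-1/2}\bar h(V_t,X_t)\}\qquad\text{and}\qquad\prod_t\{1+n^{-1/2}u(V_t,X_t)+O(n^{-1})\}.$$
Every factor has conditional mean one. The martingale central limit theorem and Le Cam's third lemma show that, under $\mathbb P_n^0$,
$$\log\frac{d\mathbb P_{n,h}}{d\mathbb P_n^0}\Rightarrow\mathcal N(-\Delta^2/2,\ \Delta^2),\qquad \Delta=\|\bar h-u\|_P .$$
The Neyman–Pearson lemma gives $\limsup_n\mathsf E_{n,h}\chi_n'\le\Phi(\Delta-z_\alpha)$.

By Step 2, $u_0$ can be chosen arbitrarily close to $\bar h-\Pi\bar h$ in $L^2(P)$. This function has conditional mean zero given $V$, so $u$ is at least as close. Hence $\Delta$ can be made arbitrarily close to $\|\Pi\bar h\|_P=\sqrt{I(h)}$. $\square$

## Appendix E. Proofs for Section 5

### E.1 Proof of Proposition 1

With $\eta_t=0$, Assumption 4(3) says that the closed span $\mathcal I$ of the translates of the $q_a$ is all of $\mathbb B$. Note that $\mathcal I$ is an ideal under convolution.

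*Case 1.* Rescaling the innovations translates the $q_a$, which is harmless. So we may take $q_{++}=q_{--}\propto k_\rho$ and $q_{+-}=q_{-+}\propto k_{-\rho}$, where
$$k_\varrho(x)=e^{x_1+x_2}\big(1+e^{2x_1}+e^{2x_2}-2\varrho e^{x_1+x_2}\big)^{-\nu/2-1}.$$
Let $N(x)=(\nu+2)\max(0,x_1,x_2)-x_1-x_2$. This function is subadditive and at least $c|x|$. Moreover, $k_\varrho\asymp w$ and $|\partial_\varrho k_\varrho|\le Cw$. This proves Assumption 4(2).

Put $s_j=1+i\omega_j$. Writing the negative power as a Gamma integral shows that $k_\varrho$ has Fourier transform
$$\frac{\Gamma\big((\nu-i\omega_1-i\omega_2)/2\big)}{\Gamma(\nu/2+1)}\,F(\varrho),\qquad F(\varrho)=\int_{(0,\infty)^2}y_1^{s_1-1}y_2^{s_2-1}e^{-y_1^2-y_2^2+2\varrho y_1y_2}\,dy .$$
We have $F^{(m)}(0)=2^{m-2}\,\Gamma(\frac{s_1+m}2)\,\Gamma(\frac{s_2+m}2)$. Comparing Taylor coefficients gives
$$(1-\varrho^2)F''=(s_1+s_2+1)\varrho F'+s_1s_2F .$$
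The function $F(-\varrho)$ solves the same equation. Abel's formula for the Wronskian and the duplication formula yield
$$F(\rho)F'(-\rho)+F'(\rho)F(-\rho)=\pi\,2^{-s_1-s_2}\,\Gamma(s_1)\Gamma(s_2)\,(1-\rho^2)^{-(s_1+s_2+1)/2}. \tag{E.1}$$

With $\dot k=\partial_\varrho k$, the function $k_*=k_\rho*\dot k_{-\rho}+\dot k_\rho*k_{-\rho}$ lies in $\mathcal I$. By (E.1), its transform $\hat k_*$ is a product of Gamma functions and exponentials. Thus $1/\hat k_*$ is entire. By Stirling's formula it grows at most exponentially on every tube $|\operatorname{Im}\omega|\le M$.

Shifting contours shows that, for $\delta>0$, the function $e^{-\delta\omega^\top\omega}/\hat k_*$ is the transform of a function decaying faster than every exponential. That function lies in $\mathbb B$. Hence $\mathcal I$ contains the centred isotropic normal densities. These form an approximate identity for $\mathbb B$, so $\mathcal I=\mathbb B$.

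*Case 2.* Take $N(x)=(2J+2)\log(1+|x|)$. Since $w*w\le Cw$, the shocked densities are $\asymp w$. The shock multiplies $\varphi$ by a real function $\gamma_\delta(\omega)\ge1-2\delta>0$.

The Wiener–Beurling theorem (Reiter and Stegeman, 2000) states that a closed ideal of $L^1((1+|x|)^kdx)$, $k\ge0$, whose Fourier transforms have no common real zero is the whole space. Hence $\mathcal I=\mathbb B$.

For the bivariate normal, the $q_a$ decay exponentially. The transforms $\varphi_{++}$ and $\varphi_{+-}$ equal $F(\rho)$ and $F(-\rho)$ up to a common nonvanishing factor. By (E.1) they have no common zero.

Finally, let $\psi_\theta^\delta$ be the moment function of the shocked model. Averaging over the shock turns it into $\psi_{\gamma_\delta^2\theta}$. By Jensen's inequality,
$$\mathsf E[h\psi_\theta^\delta]=P[h\,\psi_{\gamma_\delta^2\theta}]\le\sqrt{I(h)}\,\big(\mathsf E(\psi_\theta^\delta)^2\big)^{1/2}.$$
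So the shock does not increase the information. $\square$

### E.2 Proof of Proposition 2

*Part 1.* Suppose $I(h)=0$. Then $\xi_0\wedge\xi_1=0$, where $\xi_1=P[h\xi]$. Let $b$ be the orthant on which $h$ vanishes, so that column $b$ of $\xi_1$ is zero. All minors of $\xi_0+\delta\xi_1$ involving column $b$ then vanish.

For small $\delta>0$, this matrix is $\mathsf E\xi$ for the laws $Q^v=(1+\delta h(v,\cdot))Q$. The argument of B.3 shows that $Q^V$ is almost surely constant, a contradiction.

*Part 2.* When $\eta=0$, entry $(k,l,a,b)$ of $\zeta$ equals
$$\tfrac12e^{i\omega^\top L}\,(\phi_kP\phi_l-\phi_lP\phi_k)\,\big(\mathbf 1\{S=a\}\varphi_b-\mathbf 1\{S=b\}\varphi_a\big).$$
Thus $\mathcal M$ is orthogonal to all functions of $X$ alone, which gives $I(h)\le I^*$.

Suppose $Q_a=Q_b\ne0$, and take $l=1$. By analyticity, $\varphi_a\ne0$ almost everywhere. Fourier uniqueness and Assumption 1 then show that $\mathcal M$ contains every function
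$$\beta_0(V)\,u(L)\,\big(\mathbf 1\{S=a\}-\mathbf 1\{S=b\}\big),\qquad \beta_0\in L^2(\Lambda),\quad P\beta_0=0,\quad u\in L^2(Q_a).$$

Let $\gamma^{\mathrm{av}}$ be the average of $\gamma$ over the relevant symmetry group, whose order $m$ is $2$ or $2^J$. The function $\psi=(\beta-P\beta)(\gamma-\gamma^{\mathrm{av}})$ is a sum of functions of the displayed form, and $P[h\psi]=\|\psi\|_P^2$. Hence
$$I(h)\ge\|\psi\|_P^2=\operatorname{var}(\beta(V))\,\{Q\gamma^2-Q(\gamma^{\mathrm{av}})^2\}.$$
If $\gamma$ is supported in one orthant, then $Q(\gamma^{\mathrm{av}})^2=Q\gamma^2/m$. If $\gamma$ is odd in one coordinate and all sign changes are symmetries, then $\gamma^{\mathrm{av}}=0$. This gives the three rows of the table. $\square$
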